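\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{IntroTheorem}{Theorem}
\renewcommand{\theIntroTheorem}{\Alph{IntroTheorem}}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\B}{\mathbb B}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\ve}{\varepsilon}
\newcommand{\is}{\iota^\sharp}
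\DeclareMathOperator{\id}{id}

\title[Sharp uniform ergodic theorems on amenable groups]
{Antichains, layered tilings, and sharp uniform ergodic theorems for almost additive fields over amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study monotone, almost additive random fields over a countable amenable group, with values in the bounded right-continuous functions. We show that all such fields satisfy a uniform ergodic theorem if and only if the underlying measure is ergodic and none of its finite marginals puts diffuse mass on an antichain. For independent colours on a finitely generated group we prove a fully explicit error estimate for every finite set, and construct fields showing that none of its terms can be improved in general. Along cubes of volume $N$ in $\Z^d$, the exact worst-case rate is $(\ln\ln N/\ln N)^{1/d}$.
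\end{abstract}

\maketitle

\section{Introduction}

Banach space valued ergodic theorems for almost additive functions of a colouring were obtained in \cite{LMV,LSV,PS}, first on $\Z^d$ and eventually on all countable amenable groups. These papers allow finitely many colours. Related theorems in a functional analytic setting appear in \cite{Pog,BI}. Schumacher, Schwarzenberger and Veseli\'c treated real colours and the supremum norm for fields which are monotone in the colours, on lattices in \cite{SSV17} and on groups in \cite{SSV18}. Informally, their result is the following.

\begin{IntroTheorem}[\cite{SSV18}]\label{A}
Let $(\Lambda_n)$ be a F{\o}lner sequence in a finitely generated group. Suppose that the random colouring is invariant, has finite range of dependence, and has finite marginals with densities relative to a product measure. Then every admissible field $f$ has a limit $f^*$, and for each $\delta>0$ there is $a>0$ such that
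\[
\PP\bigl(\|f(\Lambda_n,\cdot)/|\Lambda_n|-f^*\|_\infty>\delta\bigr)\le e^{-a|\Lambda_n|}\quad\text{for all large $n$.}
\]
\end{IntroTheorem}

This leaves two questions. The first is which measures admit such a uniform ergodic theorem. The second is the speed of convergence. Theorem~\ref{A} gives no rate, because neither $a$ nor the threshold for $n$ is explicit, and already \cite{SSV17} asks for optimal explicit constants in the probability estimate. Explicit bounds have since been found by K\"amper \cite{K} and by K\"amper, Schumacher, Schwarzenberger and Veseli\'c \cite{KSSV} for eigenvalue counting functions. Their argument uses monotonicity in the energy variable, which a general admissible field does not have.

We answer both questions.

\begin{IntroTheorem}\label{B}
Let $\PP$ be an invariant random colouring of a countably infinite amenable group. All admissible fields converge uniformly to non-random limits if and only if $\PP$ is ergodic and the diffuse part of every finite marginal vanishes on antichains. For colourings with finite range of dependence, the antichain condition is also equivalent to the exponential estimate in Theorem~\ref{A}.
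\end{IntroTheorem}

For the second answer, let $\iota(\Lambda)=|\partial\Lambda|/|\Lambda|$ be the isoperimetric ratio in a Cayley graph, and put
\begin{equation}\label{rho}
\rho(N):=\min_{K}\ \max\bigl\{\iota(K),\,N^{-1/|K|}\bigr\},
\end{equation}
where $K$ runs through the non-empty finite subsets of the group.

\begin{IntroTheorem}\label{C}
Let the colours be i.i.d.\ on an infinite amenable group with finite generating set $S$. For every non-empty finite $\Lambda$ and every $\kappa>0$, with probability at least $1-e^{-2\kappa^2|\Lambda|}$, all normalized admissible fields with boundary term $|\partial\,\cdot\,|$ satisfy
\[
\Bigl\|\frac{f(\Lambda,\omega)}{|\Lambda|}-f^*\Bigr\|_\infty
\le C_{|S|}\Bigl(\iota(\Lambda)\ln\Bigl(1+\frac{|S|}{\iota(\Lambda)}\Bigr)+\rho(|\Lambda|)+\kappa\Bigr).
\]
If the colours have no atoms, a single such field has error at least $c_{|S|}(\iota(\Lambda)+\rho(|\Lambda|))$ for all $\Lambda$ and all $\omega$. The logarithm can be omitted when $\Lambda$ tiles the group. For general sets it is of the right order, already on $\Z^2$.
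\end{IntroTheorem}

Precise statements, including arbitrary boundary terms, are Theorems~\ref{main1}--\ref{main3}. We also show that no rate holds under the hypotheses of Theorem~\ref{A} alone.

\begin{Remark}
The proof in \cite{SSV18} combines Ornstein--Weiss quasi-tilings \cite{OW}, resampling, and the Glivenko--Cantelli theorem of DeHardt and Wright \cite{DeH,W}. Quasi-tilings need many shapes of very different sizes, which is too costly for \eqref{rho}. We use a single shape $K$ and cut all its translates into pieces that fill exactly $|K|$ copies of the group. The cutting rule is the random-permutation algorithm of Berger, Kuszmaul, Polak, Tidor and Wein \cite[Section~2.1]{BKPTW}, which was designed for a task assignment problem. The antichain condition is a form of Wright's condition for i.i.d.\ vectors; we prove a bracketing version that applies to ergodic samples. The rate comes from a rounding of the colours under which rounding up and rounding down have the same law.
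\end{Remark}

Section~\ref{s:model} contains the model and the results. Sections~\ref{s:tile} and~\ref{s:avg} are geometric, and Sections~\ref{s:br} and~\ref{s:fin} are probabilistic. The fields that give lower bounds are built in Section~\ref{s:ex}, and Section~\ref{s:proof} completes the proofs. The appendix contains an estimate for colourings of $\Z^2$.

\section{Model and main results}\label{s:model}

Let $G$ be a countably infinite amenable group and $\cF$ the set of its finite subsets. A sequence of non-empty $\Lambda_n\in\cF$ is a \emph{F{\o}lner sequence} if $|g\Lambda_n\setminus\Lambda_n|/|\Lambda_n|\to0$ for all $g\in G$. This forces $|\Lambda_n|\to\infty$. The sequence is \emph{tempered} if $|\bigcup_{k<n}\Lambda_k^{-1}\Lambda_n|/|\Lambda_n|$ is bounded. A set $\Lambda\in\cF$ is a \emph{tile} if $G$ is a disjoint union of sets $\Lambda t$.

Given a non-empty finite $S=S^{-1}\subseteq G$, we write
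\[
\partial\Lambda:=\{(x,s)\in\Lambda\times S\mid sx\notin\Lambda\},\quad
\iota(\Lambda):=\frac{|\partial\Lambda|}{|\Lambda|},\quad
\is(\Lambda):=2\iota(\Lambda)\ln\Bigl(1+\frac{|S|}{\iota(\Lambda)}\Bigr),
\]
with $\is=0$ if $\iota=0$. Then $\iota\le\is$, and both tend to $0$ along F{\o}lner sequences. If $S$ generates $G$, then $\iota(K)\ge1/|K|$, the minimum in \eqref{rho} is attained, $0<\rho\le1$, and $\rho(N)\to0$.

Fix a Borel set of colours $\cA\subseteq\R$. The group acts on $\Omega=\cA^G$ by $(\tau_g\omega)_x=\omega_{xg}$. For a Borel probability measure $\PP$ on $\Omega$, let $\PP_K$ be the law of $\omega_K=(\omega_x)_{x\in K}$ on $\R^K$. Vectors are ordered coordinatewise. An \emph{antichain} is a set with no two distinct comparable points, and a \emph{down-set} is a set $L$ such that $x\le y\in L$ implies $x\in L$. We consider four conditions.
\begin{itemize}
\item[(M1)] $\PP$ is invariant under all $\tau_g$.
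\item[(M2)] There is a $\sigma$-finite measure $\mu_0$ with $\PP_K\ll\mu_0^{\otimes K}$ for all $K\in\cF$.
\item[(M3)] There is $R\in\cF$ such that $\omega_{\Lambda_1},\dots,\omega_{\Lambda_n}$ are independent whenever $R\Lambda_i\cap\Lambda_j=\emptyset$ for all $i\ne j$.
\item[(W)] For all $K\in\cF$, every Borel antichain in $\R^K$ that contains no atom of $\PP_K$ is $\PP_K$-null.
\end{itemize}
The hypotheses of \cite{SSV18} are (M1)--(M3). Our only standing assumption is (M1).

\begin{Definition}
A \emph{boundary term} with constant $M>0$ is a map $b\colon\cF\to[0,\infty)$ such that $b(\Lambda g)=b(\Lambda)\le M|\Lambda|$, such that $b(\Lambda_n)/|\Lambda_n|\to0$ along all F{\o}lner sequences, and such that $b(\Lambda\cup\Lambda')$, $b(\Lambda\cap\Lambda')$ and $b(\Lambda\setminus\Lambda')$ are at most $b(\Lambda)+b(\Lambda')$.

Let $\B$ be the space of bounded right-continuous functions on $\R$ with the supremum norm. We denote by $\cU(b,M)$ the set of all $f\colon\cF\times\Omega\to\B$ with the following properties.
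\begin{enumerate}[({A}1)]
\item $f(\Lambda g,\omega)=f(\Lambda,\tau_g\omega)$.
\item For each $E\in\R$, $f(\Lambda,\omega)(E)$ is a Borel function of $\omega_\Lambda$.
\item $\|f(\Lambda,\omega)-\sum_if(\Lambda_i,\omega)\|\le\sum_ib(\Lambda_i)$ for each finite partition $(\Lambda_i)$ of $\Lambda$.
\item $f(\Lambda,\omega)\ge f(\Lambda,\omega')$ pointwise if $\omega\le\omega'$.
\item $\|f(\Lambda,\omega)\|\le M|\Lambda|$.
\end{enumerate}
A field is \emph{admissible} if it lies in some $\cU(b,M)$. It is \emph{scalar} if its values are constant functions, which we identify with numbers.
\end{Definition}

These are the admissible fields of \cite{SSV18}, and every admissible set in the sense of that paper is contained in some $\cU(b,M)$. We will use two boundary terms: $|\partial\Lambda|$, with constant $|S|$, and
\[
\sigma_K(\Lambda):=\#\{t\in G\mid Kt\text{ meets both $\Lambda$ and $G\setminus\Lambda$}\}\le\sum_{y,y'\in K}|y'y^{-1}\Lambda\setminus\Lambda|,
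\]
with constant $|K|$.

By Corollary~\ref{mean} below, $f^*:=\lim_n\E f(\Lambda_n,\cdot)/|\Lambda_n|$ exists in $\B$ and is the same for all F{\o}lner sequences. For given $b$ and $M$, the quantity to be estimated is
\[
\Delta(\Lambda,\omega):=\sup_{f\in\cU(b,M)}\Bigl\|\frac{f(\Lambda,\omega)}{|\Lambda|}-f^*\Bigr\|\le2M.
\]
Evaluating at a point $E$ shows that the supremum may be restricted to scalar fields. Upper bounds on probabilities involving $\Delta$ refer to outer probability.

\begin{Theorem}\label{main1}
The following are equivalent.
\begin{enumerate}[(i)]
\item $\PP$ is ergodic and satisfies {\rm(W)}.
\item There is a F{\o}lner sequence along which, for every admissible $f$, the averages $f(\Lambda_n,\cdot)/|\Lambda_n|$ converge in probability to a non-random element of $\B$.
\item For all $b,M$ and all F{\o}lner sequences, $\Delta(\Lambda_n,\cdot)\to0$ in probability. If the sequence is tempered, the convergence is almost sure.
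\end{enumerate}
Under {\rm(M3)} they are also equivalent to {\rm(W)} alone, and to:
\begin{enumerate}[(i),start=4]
\item For all $b,M$ and $\delta>0$ there is $a>0$ such that every F{\o}lner sequence satisfies $\PP(\Delta(\Lambda_n,\cdot)>\delta)\le e^{-a|\Lambda_n|}$ for all large $n$.
\end{enumerate}
\end{Theorem}

A \emph{modulus} for $b$, relative to $S$, is a continuous, concave, non-decreasing $\psi\colon[0,\infty)\to[0,\infty)$ with $b(\Lambda)\le|\Lambda|\psi(\iota(\Lambda))$ for all $\Lambda\neq\emptyset$. If $S$ generates $G$, every boundary term has a modulus with $\psi(0)=0$; see Lemma~\ref{modulus}.

\begin{Theorem}\label{main2}
Let $S$ generate $G$, let $\PP$ be a product measure, and let $\psi$ be a modulus for $b$. For every non-empty $\Lambda\in\cF$ and $\kappa>0$ there is an event of probability at least $1-e^{-2\kappa^2|\Lambda|}$ on which
\[
\Delta(\Lambda,\omega)\le10\,\psi(\is(\Lambda))+4\,\psi(\rho(|\Lambda|))+37M\rho(|\Lambda|)+12M\kappa.
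\]
If $\Lambda$ is a tile, $\is(\Lambda)$ may be replaced by $\iota(\Lambda)$.
\end{Theorem}

\begin{Theorem}\label{main3}
Let $S$ generate $G$, and let $\cU=\cU(|\partial\,\cdot\,|,|S|)$, for which $\psi(u)=u$ is a modulus. On $\Z$ and $\Z^2$ take the standard generators.
\begin{enumerate}[(a)]
\item If $\PP$ is a product of atomless measures, there is $f\in\cU$ such that for all non-empty $\Lambda\in\cF$ and all $\omega\in\Omega$,
\[
\Bigl\|\frac{f(\Lambda,\omega)}{|\Lambda|}-f^*\Bigr\|\ge\max\Bigl\{\iota(\Lambda),\frac{\rho(|\Lambda|)}{90|S|^2}\Bigr\}.
\]
\item On $\Z^2$ there is a non-random $f\in\cU$ with the following property. For each integer $\ell\ge3$ there are arbitrarily large $\Lambda$ with $\iota(\Lambda)=8/(\ell+1)$ and $\|f(\Lambda)/|\Lambda|-f^*\|\ge\is(\Lambda)/4000$.
\item For every sequence $\ve_n\to0$ there are a measure on $\R^\Z$ satisfying {\rm(M1)--(M3)} and $f\in\cU$ such that $\E\|f(\{1,\dots,n\},\cdot)/n-f^*\|\ge\ve_n$ for all large $n$.
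\end{enumerate}
\end{Theorem}

\begin{Remark}[Rates]
In the setting of Theorem~\ref{main3}(a), take $\kappa=\rho(|\Lambda|)$. Then for every tile,
\[
\Delta(\Lambda,\omega)\asymp\iota(\Lambda)+\rho(|\Lambda|)
\]
with constants depending only on $|S|$. The exceptional probability is small because $\rho(N)\ge\min\{1/e,1/\ln N\}$. For sets that are not tiles, the same holds whenever $\is(\Lambda)\lesssim\rho(|\Lambda|)$.

The rate is determined by the isoperimetric profile $I(k)=\min_{|K|\le k}\iota(K)$, since $\rho(N)=\min_k\max\{I(k),N^{-1/k}\}$. On $\Z^d$ we have $I(k)\asymp k^{-1/d}$, the best $k$ has order $\ln N/\ln\ln N$, and
\[
\rho(N)\asymp(\ln\ln N/\ln N)^{1/d}.
\]
If $I(k)\asymp1/\ln k$, then $\rho(N)\asymp1/\ln\ln N$. The order $\kappa^2|\Lambda|$ of the exponent is optimal already for sums of fair bits. We make no claim of optimality for the numerical constants or for other moduli.
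\end{Remark}

\begin{Remark}[Comparison with Theorem~\ref{A}]
(a) Condition (M2) implies (W). Let $D$ be the countable set of atoms of $\mu_0$. An antichain $Y$ meets each axis-parallel line at most once, so $\{x\in Y\mid x_i\notin D\}$ is null by Fubini's theorem. Hence the mass of $Y$ is carried by $D^K$.

The converse fails even under (M3). Take $\omega_n=\max\{U_n,U_{n+1}\}$ with i.i.d.\ uniform $U_n$. The pair $(\omega_0,\omega_1)$ has diffuse mass on the diagonal, so (M2) fails. Given the order of the relevant $U_n$, the vector $\omega_K$ lists some of them with repetitions. Antichains therefore pull back to antichains, and (W) holds.

(b) Statement (iv) gives almost sure convergence whenever $|\Lambda_n|/\ln n\to\infty$. The Borel--Cantelli step in \cite{SSV18} tacitly uses $|\Lambda_n|\ge n$. Some condition is needed. If, for each $m$ in turn, one lists $2^m$ new disjoint intervals of length $m$ in $\Z$, then almost surely a sequence of fair bits equals $1$ throughout infinitely many of them.
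\end{Remark}

\section{Layered tilings}\label{s:tile}

We first compare a general boundary term with the edge boundary.

\begin{Lemma}\label{modulus}
For each $\delta>0$ there are $S$, a modulus $\psi$ for $b$, and a non-empty $K\in\cF$ with $\psi(\is(K))<\delta$. Relative to a generating set, $b$ has a modulus with $\psi(0)=0$.
\end{Lemma}
\begin{proof}
Let $\ve>0$, and let finite symmetric sets $S_n$ increase to $G$. We claim that $b(Q)\le\ve|Q|+n|\partial_{S_n}Q|$ for some $n$ and all $Q$. Otherwise, choose a counterexample $Q_n$ for each $n$. Then $|\partial_{S_n}Q_n|\le M|Q_n|/n$, so $(Q_n)$ is a F{\o}lner sequence with $b(Q_n)>\ve|Q_n|$, which is impossible. Thus $\ve+nu$ is a modulus. The first assertion follows by taking $\ve<\delta$ and $K$ far out in a F{\o}lner sequence.

If $S$ generates $G$, the argument works with $S_n=S$. The infimum over $\ve$ of the resulting affine moduli is a modulus that vanishes at $0$.
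\end{proof}

Fix a non-empty $K\in\cF$. Put $k=|K|$ and $d_s=\#\{y\in K\mid sy\notin K\}$, so that $\sum_{s\in S}d_s=|\partial K|$. The next lemma adapts \cite[Section~2.1]{BKPTW} to sets that differ in more than one element.

\begin{Lemma}\label{perm}
There are random maps $\pi_1,\dots,\pi_k\colon G\to G$ such that $\pi_1(x),\dots,\pi_k(x)$ enumerates $K^{-1}x$ for each $x$, and
\[
\Pr\bigl(\pi_j(x)\ne\pi_j(sx)\bigr)\le\frac{2d_s}{k-j+1+d_s}\qquad(x\in G,\ s\in S).
\]
\end{Lemma}
\begin{proof}
Take independent uniform weights $w_{j,t}$ for $1\le j\le k$ and $t\in G$. Start with $T_1(x)=K^{-1}x$. Let $\pi_j(x)$ minimize $w_{j,\cdot}$ on $T_j(x)$, and put $T_{j+1}(x)=T_j(x)\setminus\{\pi_j(x)\}$.

The sets $T=T_j(x)$ and $T'=T_j(sx)$ both have $k-j+1$ elements. Let $r_j=|T\setminus T'|=|T'\setminus T|$, so that $r_1=d_s$. The two choices in round $j$ agree exactly when the minimizer over $T\cup T'$ lies in $T\cap T'$, and then $r_{j+1}=r_j$. Otherwise the minimizer lies, say, in $T\setminus T'$. This difference then loses the minimizer and gains at most the element $\pi_j(sx)$. Hence $r_j\le d_s$ for all $j$. Given the earlier rounds, the choices disagree with probability $2r_j/(k-j+1+r_j)$, which is increasing in $r_j$.
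\end{proof}

\begin{Corollary}\label{layers}
Let $\psi$ be a modulus for $b$, and let $\Lambda\in\cF$ be non-empty.
\begin{enumerate}[(a)]
\item $\Lambda$ has a partition into subsets $C$ of translates $Kt$ with $\sum_Cb(C)\le|\Lambda|\,\psi(\iota(\Lambda)+2\iota(K))$.
\item There are sets $C_{j,t}$, $1\le j\le k$, $t\in G$, which partition $\Lambda$ for each fixed $j$, partition $Kt\cap\Lambda$ for each fixed $t$, and satisfy $\sum_{j,t}b(C_{j,t})\le k|\Lambda|\,\psi(\iota(\Lambda)+\is(K))$.
\end{enumerate}
\end{Corollary}
\begin{proof}
The sets $C_{j,t}=\{x\in\Lambda\mid\pi_j(x)=t\}$ have both partition properties, and
\[
\sum_t|\partial C_{j,t}|\le|\partial\Lambda|+\#\{(x,s)\in\Lambda\times S\mid\pi_j(x)\ne\pi_j(sx)\}.
\]
For $j=1$ the last term has mean at most $2|\Lambda|\iota(K)$. Its sum over all $j$ has mean at most
\[
|\Lambda|\sum_{s\in S}2d_s\ln\Bigl(1+\frac k{d_s}\Bigr)\le k|\Lambda|\,\is(K),
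\]
because $d\mapsto d\ln(1+k/d)$ is concave. In each case choose an outcome that does not exceed the mean. Now apply Jensen's inequality in the form $\sum b(C)\le(\sum|C|)\,\psi(\sum|\partial C|/\sum|C|)$.
\end{proof}

\section{Approximation via ergodic averages}\label{s:avg}

Counting the pieces $C_{j,t}$ in two ways compares an almost additive field with an ordinary ergodic average. For residually finite groups, a qualitative comparison of this kind is proved in \cite{BI}.

\begin{Proposition}\label{avg}
Let $f\in\cU(b,M)$ and let $\psi$ be a modulus for $b$. For all non-empty $K,\Lambda\in\cF$ and all $\omega$,
\[
\Bigl\|\frac{f(\Lambda,\omega)}{|\Lambda|}-\frac1{|\Lambda|}\sum_{t\in\Lambda}\frac{f(K,\tau_t\omega)}{|K|}\Bigr\|
\le2\psi\bigl(\iota(\Lambda)+\is(K)\bigr)+2M\frac{\sigma_{K\cup\{\id\}}(\Lambda)}{|\Lambda|}.
\]
\end{Proposition}
\begin{proof}
By Corollary~\ref{layers}(b) and (A3), both $kf(\Lambda,\omega)$ and $\sum_{t\in G}f(Kt\cap\Lambda,\omega)$ are within $\sum_{j,t}b(C_{j,t})$ of $\sum_{j,t}f(C_{j,t},\omega)$. Moreover, $f(Kt\cap\Lambda,\omega)=\mathbf 1_\Lambda(t)f(K,\tau_t\omega)$ unless $(K\cup\{\id\})t$ meets both $\Lambda$ and its complement. In that case the two sides differ by at most $2Mk$. Divide by $k|\Lambda|$.
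\end{proof}

\begin{Corollary}\label{mean}
There is $f^*\in\B$ such that $\E f(\Lambda_n,\cdot)/|\Lambda_n|\to f^*$ along every F{\o}lner sequence. For every non-empty $K\in\cF$ and every modulus $\psi$,
\begin{equation}\label{bias}
\|\E f(K,\cdot)/|K|-f^*\|\le2\psi(\is(K)).
\end{equation}
If $K$ is a tile, the left side is at most $b(K)/|K|$.
\end{Corollary}
\begin{proof}
The pointwise expectation $F(\Lambda)=\E f(\Lambda,\cdot)$ lies in $\B$ by dominated convergence. It is translation invariant and almost additive. Proposition~\ref{avg} gives
\[
\limsup_n\bigl\|F(\Lambda_n)/|\Lambda_n|-F(K)/|K|\bigr\|\le2\psi(\is(K)).
\]
By Lemma~\ref{modulus}, the right side can be made arbitrarily small. So the sequence is Cauchy, its limit satisfies \eqref{bias}, and \eqref{bias} determines the limit.

If $K$ is a tile, then $\Lambda_n$ is the disjoint union of translates of $K$ and a remainder of at most $|K|\sigma_K(\Lambda_n)=o(|\Lambda_n|)$ points. Apply (A3), divide by $|\Lambda_n|$, and let $n\to\infty$.
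\end{proof}

\section{Approximation via brackets}\label{s:br}

In this section we assume (W). We show that finitely many functions approximate all antitone functions from above and below. Let $D\subseteq\R$ be a countable set containing $\Q$ and all atoms of the law of $\omega_{\id}$. A \emph{weak antichain} is a set with no two points $x,y$ such that $x_i<y_i$ for all $i$. Its closure is again a weak antichain.

\begin{Lemma}\label{weak}
If $J\in\cF$ is non-empty and $Y\subseteq\R^J$ is a weak antichain, then $\overline Y\cap(\R\setminus D)^J$ is $\PP_J$-null.
\end{Lemma}
\begin{proof}
We use induction on $|J|$ and may take $Y$ closed. For $\emptyset\ne I\subsetneq J$ and $r\in\Q^{J\setminus I}$, let $Y_{I,r}$ be the set of $z\in\R^I$ for which there are $x,y\in Y$ with
\[
x_I=y_I=z\quad\text{and}\quad x_i<r_i<y_i\ \text{ for all }i\notin I.
\]
This is a weak antichain. Indeed, if $z$ were strictly below $z'$ in all coordinates, with witnesses $x,y$ and $x',y'$, then $x$ would be strictly below $y'$ in all coordinates.

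Remove from $Y\cap(\R\setminus D)^J$ all $x$ with $x_I\in\overline{Y_{I,r}}$ for some $I,r$. By induction this removes a null set; for $|J|=1$ nothing is removed. What remains is an antichain. For if $x\le y$ are distinct points of $Y$, then $I=\{i\mid x_i=y_i\}$ is non-empty and proper, and $x_I\in Y_{I,r}$ for some $r$. The remaining set contains no atom, since atoms of $\PP_J$ lie in $D^J$. By (W) it is null.
\end{proof}

\begin{Proposition}\label{brackets}
For every non-empty $K\in\cF$ and $\eta>0$ there is a finite set $\cH$ of bounded Borel functions on $\R^K$ with the following property. For each antitone $h\colon\cA^K\to[-1,1]$ there are $h^\pm\in\cH$ with $h^-\le h\le h^+$ on $\cA^K$ and $\int(h^+-h^-)\,d\PP_K\le\eta$.
\end{Proposition}
\begin{proof}
Enumerate $D$. Partition $\R$ into the first $m$ points of $D$ and the complementary open intervals, and call products of these sets \emph{$m$-cells}. For a down-set $L\subseteq\R^K$, let $B_m(L)$ be the union of the $m$-cells that meet both $L$ and its complement. These sets decrease in $m$. We claim that
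\begin{equation}\label{beta}
\beta_m:=\sup_L\PP_K(B_m(L))\to0.
\end{equation}
If not, there are $\delta>0$ and down-sets $L_n$ with $\PP_K(B_n(L_n))\ge\delta$. Along a diagonal subsequence, $B_m(L_n)$ is eventually equal to a set $B_m$, for each $m$. Then $B=\bigcap_mB_m$ has measure at least $\delta$.

There are no $x,y\in B$, equal or not, such that for each $i$ either $x_i<y_i$ or $x_i=y_i\in D$. Otherwise, for large $m$, every point in the cell of $x$ would be below or equal to every point in the cell of $y$. For large $n$ in the subsequence, the cell of $y$ meets $L_n$. The cell of $x$ would then lie in $L_n$, contradicting $x\in B_m$.

It follows that $B\cap D^K=\emptyset$, and that for $\emptyset\ne J\subseteq K$ and $a\in D^{K\setminus J}$ the slice $\{z\in(\R\setminus D)^J\mid(z,a)\in B\}$ is a weak antichain. There are countably many slices, so Lemma~\ref{weak} gives $\PP_K(B)=0$. This contradiction proves \eqref{beta}.

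Now fix an integer $p\geq1$. For $1\le l\le2p$, let $L_l$ be the down-set generated by $\{h\ge-1+l/p\}$. On $\cA^K$, the function $h_0=-1+p^{-1}\sum_l\mathbf 1_{L_l}$ satisfies $h_0\le h\le h_0+1/p$. Define $h^-$ from $h_0$ by replacing each $L_l$ with the union of the $m$-cells it contains. Define $h^+$ from $h_0+1/p$ using the $m$-cells it meets. Only finitely many functions arise, and $\int(h^+-h^-)\,d\PP_K\le1/p+2\beta_m$. Take $p$ and $m$ large.
\end{proof}

\section{Approximation via finitely many colours}\label{s:fin}

In this section $\PP$ is a product measure, $\Lambda$ is fixed, and $N=|\Lambda|\ge1$. Let $f\in\cU(b,M)$ and $B\subseteq\Lambda$. By (A3), (A5) and $b(\Lambda\setminus B)\le b(\Lambda)+b(B)$,
\[
\|f(\Lambda,\omega)-f(\Lambda\setminus B,\omega)\|\le b(\Lambda)+3M|B|.
\]
Consequently, as observed in \cite[Section~5]{SSV18},
\begin{equation}\label{lip}
\|f(\Lambda,\omega)-f(\Lambda,\omega')\|\le2b(\Lambda)+6M\,d_H(\omega_\Lambda,\omega'_\Lambda),
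\end{equation}
where $d_H$ is the Hamming distance. The additive constant does little harm to concentration.

\begin{Lemma}\label{mcd}
Let $Z$ be a bounded Borel function of $N$ independent variables, each ranging over a Borel subset of $\R$. Suppose $|Z(\xi)-Z(\xi')|\le\alpha+\lambda d_H(\xi,\xi')$ with $\lambda>0$. Then $\Pr(Z>\E Z+\alpha+\lambda\kappa N)\le e^{-2\kappa^2N}$ for all $\kappa>0$.
\end{Lemma}
\begin{proof}
Put $\tilde Z(\xi)=\inf_{\xi'}(Z(\xi')+\lambda d_H(\xi,\xi'))$. Its strict sublevel sets are analytic, so it is universally measurable. We have $Z-\alpha\le\tilde Z\le Z$, and changing one variable changes $\tilde Z$ by at most $\lambda$. For such a function, McDiarmid's inequality \cite{McD} states that $\Pr(\tilde Z>\E\tilde Z+\lambda\kappa N)\le e^{-2\kappa^2N}$.
\end{proof}

\begin{Proposition}\label{fluct}
Let $\psi$ be a modulus for $b$, let $K\in\cF$ with $k=|K|\ge1$, let $q\ge2$ be an integer, and let $\kappa>0$. On an event of probability at least $1-e^{-2\kappa^2N}$, all $f\in\cU(b,M)$ satisfy
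\[
\frac{\|f(\Lambda,\omega)-\E f(\Lambda,\cdot)\|}N\le8\psi(\iota(\Lambda))+4\psi(\iota(K))+M\Bigl(\frac{12}q+\sqrt{\frac{k(q+1)^k}N}+12\kappa\Bigr).
\]
\end{Proposition}
\begin{proof}
It suffices to consider scalar fields.

\emph{Rounding.} Realize $\omega_x=\Phi(U_x)$, where $\Phi$ is the quantile function of the colours and the $U_x$ are independent and uniform on $(0,1)$. Since $\Phi(u)\in\cA$ for almost all $u$, there is $\theta\in(0,1)$ with $a_j:=\Phi((j+\theta)/q)\in\cA$ for $0\le j<q$. The variables $\xi_x=\lfloor qU_x-\theta\rfloor\bmod q$ are independent and uniform on $\Z/q\Z$. With indices taken modulo $q$, put
\[
\omega^-_x=a_{\xi_x},\qquad\omega^+_x=a_{\xi_x+1},\qquad B=\{x\in\Lambda\mid\xi_x=q-1\}.
\]
Then
\begin{equation}\label{sand}
\omega_x^-\le\omega_x\le\omega_x^+\quad\text{for all }x\in\Lambda\setminus B.
\end{equation}
By (A4) and \eqref{lip}, this implies
\[
f(\Lambda,\omega^+)-2b(\Lambda)-6M|B|\le f(\Lambda,\omega)\le f(\Lambda,\omega^-)+2b(\Lambda)+6M|B|.
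\]
The configurations $\omega^+$ and $\omega^-$ have the same law. Let $m_f$ be the common mean of $f(\Lambda,\omega^\pm)$. Taking expectations gives $|\E f(\Lambda,\cdot)-m_f|\le2b(\Lambda)+6MN/q$. Hence, whenever \eqref{sand} holds,
\begin{equation}\label{Z}
\sup_f|f(\Lambda,\omega)-\E f(\Lambda,\cdot)|\le Z(\xi)+4b(\Lambda)+6MN/q,
\end{equation}
where $Z(\xi):=6M|B|+\sup_f\max_\pm|f(\Lambda,\omega^\pm)-m_f|$ is a function on the finite set $(\Z/q\Z)^\Lambda$.

\emph{The mean of $Z$.} Take the partition from Corollary~\ref{layers}(a), and write each non-empty piece as $Jt$ with $J\subseteq K$. Let $n_J$ be the number of pieces of shape $J$. For $p\in(\Z/q\Z)^J$, let $n_{J,p}$ be the number of these with $(\xi_{yt})_{y\in J}=p$. The pieces are disjoint, so $n_{J,p}$ is binomial with variance at most $n_Jq^{-|J|}$. For each sign, the value $f(Jt,\omega^\pm)$ depends only on $(J,p)$ and is bounded by $M|J|$. Thus
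\[
Z\le6M|B|+2\sum_Cb(C)+M\sum_{J,p}|J|\,|n_{J,p}-\E n_{J,p}|.
\]
By the Cauchy--Schwarz inequality, the last sum has mean at most
\[
\sum_J|J|\sqrt{n_Jq^{|J|}}\le\Bigl(\sum_J|J|n_J\Bigr)^{1/2}\Bigl(\sum_J|J|q^{|J|}\Bigr)^{1/2}\le\sqrt{Nk(q+1)^k}.
\]
Since $\psi$ is subadditive, we obtain
\begin{equation}\label{EZ}
\E Z/N\le6M/q+2\psi(\iota(\Lambda))+4\psi(\iota(K))+M\sqrt{k(q+1)^k/N}.
\end{equation}

\emph{Concentration.} By \eqref{lip}, Lemma~\ref{mcd} applies to $Z$ with $\alpha=2b(\Lambda)$ and $\lambda=12M$. So the set $\Gamma=\{Z\le\E Z+2b(\Lambda)+12M\kappa N\}$ has probability at least $1-e^{-2\kappa^2N}$. The $\omega\in\Omega$ that satisfy \eqref{sand} for some $\xi\in\Gamma$ form a Borel set of at least this probability. On it, the claim follows from \eqref{Z}, \eqref{EZ} and $b(\Lambda)\le N\psi(\iota(\Lambda))$.
\end{proof}

\begin{Remark}
The error is much smaller if $f(\Lambda,\omega)(E)$ is non-decreasing in $E$. Cut $\R$ into at most $m$ half-open intervals on each of which $\E f(\Lambda,\cdot)$ varies by at most $2MN/m$. Apply Lemma~\ref{mcd}, with both signs, to the inner limits of $f(\Lambda,\omega)$ at the ends of these intervals. Monotonicity in $E$ then gives
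\[
\|f(\Lambda,\omega)-\E f(\Lambda,\cdot)\|/N\le2b(\Lambda)/N+6M\kappa+2M/m
\]
with probability at least $1-4me^{-2\kappa^2N}$. For a cube of side $n$ in $\Z^d$ and $b=O(|\partial\,\cdot\,|)$, take $m=n$ and $\kappa=1/n$. With Corollary~\ref{mean}, the distance to $f^*$ is $O(1/n)$ with probability at least $1-4ne^{-2n^{d-2}}$. For i.i.d.\ potentials and $d\ge3$, this improves the error $O(n^{-1/2})$ of \cite{KSSV}. The use of bounded differences for spectral distributions is standard; see \cite{GL}.
\end{Remark}

\section{Extremal fields}\label{s:ex}

Scalar fields $f_1,f_2,\dots\in\cU(b,M)$ can be \emph{assembled} into one field $f\in\cU(b,M)$. Put $f(\Lambda,\omega)(E)=f_n(\Lambda,\omega)$ for $E\in[n,n+1)$, and $0$ for $E<1$. The error of $f$ is the supremum of the errors of the $f_n$. In particular, for all $m,n$,
\begin{equation}\label{pair}
2\Bigl\|\frac{f(\Lambda,\omega)}{|\Lambda|}-f^*\Bigr\|\ge\Bigl|\frac{f_m(\Lambda,\omega)-f_n(\Lambda,\omega)}{|\Lambda|}-(f_m^*-f_n^*)\Bigr|.
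\end{equation}

\subsection{Counting patterns}
For a non-empty $K\in\cF$ and a Borel set $L\subseteq\R^K$, let
\[
f_L(\Lambda,\omega):=\#\{t\in G\mid Kt\subseteq\Lambda,\ (\tau_t\omega)_K\in L\}.
\]
The number of $t$ with $Kt\subseteq\Lambda$ lies between $|\Lambda|-\sigma_K(\Lambda)$ and $|\Lambda|$. Hence $\E f_L(\Lambda_n,\cdot)/|\Lambda_n|\to\PP_K(L)$ along F{\o}lner sequences. If $L$ is a down-set, then $f_L\in\cU(\sigma_K,|K|)$.

\begin{Lemma}\label{nec}
If {\rm(W)} fails, there is an admissible $f$ with $\liminf_n\E\|f(\Lambda_n,\cdot)/|\Lambda_n|-f^*\|>0$ along every F{\o}lner sequence.
\end{Lemma}
\begin{proof}
By inner regularity there is a compact antichain $Y\subseteq\R^K$ with $\PP_K(Y)>0$ that contains no atom. Let $L_\emptyset=\{z\mid z\le y\text{ for some }y\in Y\}\setminus Y$. For a finite union $V$ of open rational boxes, let $L_V=L_\emptyset\cup(Y\cap V)$. Since $Y$ is an antichain, these are Borel down-sets. Assemble the countably many fields $f_{L_V}$ into $f$.

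Given $\Lambda$ and $\omega$, we can choose $V$ to contain the finitely many patterns counted by $f_Y(\Lambda,\omega)$, with $\PP_K(Y\cap V)$ arbitrarily small. Applying \eqref{pair} to $L_V$ and $L_\emptyset$ shows that the error of $f$ is at least $f_Y(\Lambda,\omega)/(2|\Lambda|)$. The mean of this tends to $\PP_K(Y)/2$.
\end{proof}

Mass that lies very close to an antichain makes the convergence slow.

\begin{Lemma}\label{slow}
Let $Z$ be a positive random variable with a Lebesgue density. There are a measure on $\R^\Z$ satisfying {\rm(M1)--(M3)} and $f\in\cU(|\partial\,\cdot\,|,2)$ such that, for $n\ge2$,
\[
\E\|f(\{1,\dots,n\},\cdot)/n-f^*\|\ge\Pr(Z\le n^{-2})/16-1/n.
\]
\end{Lemma}
\begin{proof}
Take fair bits $\xi_t$, uniform variables $U_t\in[0,1]$, and copies $Z_t$ of $Z$, all independent. Put $\omega_t=Z_t-U_{t-1}$ if $(\xi_{t-1},\xi_t)=(0,1)$, and $\omega_t=U_t$ otherwise. This process is stationary and $1$-dependent. Given $\xi$, each $\omega_t$ is a new variable with a density plus a function of earlier ones, so (M2) holds with Lebesgue measure. The density of $\omega_0$ is at most $1$. If $(\xi_t,\xi_{t+1})=(0,1)$, then $\omega_t+\omega_{t+1}=Z_{t+1}$.

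Let $K=\{0,1\}$, so that $\sigma_K=|\partial\,\cdot\,|$. For finite $V\subseteq\Q^2$ put
\[
L_V=\{z\mid z_0+z_1\le0\}\cup\{z\mid z\le v\text{ for some }v\in V\},
\]
and assemble the $f_{L_V}$. Let $X$ be the number of $1\le t<n$ with $0<\omega_t+\omega_{t+1}\le n^{-2}$. For each such $t$, put into $V$ a rational point $v\ge(\omega_t,\omega_{t+1})$ with $v_0+v_1\le2n^{-2}$. If $z\le v$ and $z\notin L_\emptyset$, then $v_0-2n^{-2}<z_0\le v_0$. Hence $\PP_K(L_V\setminus L_\emptyset)\le2/n$. By \eqref{pair} the error is at least $X/(2n)-1/n$. Finally, $\E X\ge(n-1)\Pr(Z\le n^{-2})/4$.
\end{proof}

\subsection{Copying from a sample}
The next field measures the cost of piecing a configuration together from patches of a given sample. Small patches have a large boundary, and large patches rarely fit. This is related to cross parsing \cite{ZM} and to the entropy obstruction to estimating the law of long blocks \cite{MS}.

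\begin{Proposition}\label{copy}
Let $S$ generate $G$, and let $\PP$ be a product of atomless measures. There is a countable family of scalar fields in $\cU(|\partial\,\cdot\,|,|S|)$ whose assembled field has error at least $\rho(|\Lambda|)/(90|S|^2)$ for all $\Lambda\ne\emptyset$ and all $\omega$.
\end{Proposition}
\begin{proof}
Let $u_x$ be the value at $\omega_x$ of the distribution function of the colours. The $u_x$ are independent, uniform on $[0,1]$, and non-decreasing in $\omega_x$. Fix $\Lambda\ne\emptyset$ and $a\in(\Q\cap[0,1])^\Lambda$. Put $c(u,y)=|u-a_y|$ for $y\in\Lambda$, and $c(u,y)=1$ for $y\notin\Lambda$. For $Q\in\cF$ define $f_0(Q,\omega)=-\sum_{x\in Q}u_x$ and
\[
\gamma(Q,\omega)=\inf_{\varphi\colon Q\to G}\Bigl(\frac12\#\{(x,s)\in Q\times S\mid sx\in Q,\ \varphi(sx)\ne\varphi(x)\}+\sum_{x\in Q}c(u_x,x\varphi(x))\Bigr).
\]
The field $\gamma$ is local and Borel. It is equivariant, since a map $\varphi$ on $Qg$ corresponds to $x\mapsto g\varphi(xg)$ on $Q$. Constant maps show that $0\le\gamma(Q,\omega)\le|Q|$. Restricting and gluing maps shows that for a partition $(Q_i)$ of $Q$,
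\[
0\le\gamma(Q,\omega)-\sum_i\gamma(Q_i,\omega)\le\frac12\sum_i|\partial Q_i|.
\]
Since $c(u,y)-u$ is non-increasing in $u$, both $f_0$ and $f_0+\gamma$ lie in $\cU(|\partial\,\cdot\,|,|S|)$. Our family consists of these fields for all $(\Lambda,a)$.

Write $N=|\Lambda|$, $\rho=\rho(N)$ and $\delta=\rho/(8e|S|^2)$. We claim that, for every $a$,
\begin{equation}\label{gstar}
(f_0+\gamma)^*-f_0^*\ge\delta/2.
\end{equation}
Call a finite connected set $C$ in the Cayley graph \emph{cheap} if $N\rho^{|C|}\le1$ and $\sum_{x\in C}c(u_x,xt)\le\delta|C|$ for some $t\in G$. Let $m=|C|$. As $\delta<1$, the set $Ct$ must meet $\Lambda$, which leaves at most $mN$ values of $t$. For each of them, $\E e^{-c(u_x,xt)/\delta}\le2\delta$. By Markov's inequality, the sum is at most $\delta m$ with probability at most $(2e\delta)^m$.

At most $|S|^{2m}$ connected sets of size $m$ contain a given point, as one sees by walking around a spanning tree. A given point therefore lies in a cheap set with probability at most
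\[
\sum_{m\ge1}|S|^{2m}\,m\rho^{-m}(2e\delta)^m=\sum_{m\ge1}m4^{-m}<\frac12.
\]

Given $\varphi\colon Q\to G$, split $Q$ into the connected components $C$ of the level sets of $\varphi$, and let $t_C$ be the value on $C$. The cost of $\varphi$ plus $|\partial Q|/2$ equals
\[
\sum_C\Bigl(\frac{|\partial C|}2+\sum_{x\in C}c(u_x,xt_C)\Bigr).
\]
If $N\rho^{|C|}>1$, then $N^{-1/|C|}<\rho$, so \eqref{rho} forces $\iota(C)\ge\rho\ge2\delta$. It follows that each component that is not cheap contributes at least $\delta|C|$. Thus $\gamma(Q,\omega)+|\partial Q|/2$ is at least $\delta$ times the number of points of $Q$ lying in no cheap set. Taking means along a F{\o}lner sequence proves \eqref{gstar}.

On the other hand, $\varphi\equiv\id$ gives $\gamma(\Lambda,\omega)\le\sum_{x\in\Lambda}|u_x-a_x|$. For any given $\omega$, this is arbitrarily small for suitable $a$. By \eqref{pair} the error is at least $\delta/4$, and $32e<90$.
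\end{proof}

\subsection{Triangles}
The last example is a multiscale analogue of the Hadwiger--Glur invariants \cite{HG}, which distinguish a triangle from a square under translational dissection.

\begin{Proposition}\label{tri}
On $\Z^2$ there is a non-random scalar field $F$ with $F/864\in\cU(|\partial\,\cdot\,|,4)$ and $F^*=0$, and with the following property. For each $\ell\ge3$ there are arbitrarily large $\Lambda$ with $\iota(\Lambda)=8/(\ell+1)$ and $F(\Lambda)/|\Lambda|\ge\is(\Lambda)/4$.
\end{Proposition}
\begin{proof}
Let $P_m=\{0,me_1,me_2\}$, and let $w(0)=w(3)=0$, $w(1)=1$, $w(2)=-1$. Define
\[
F_m(Q)=\sum_{x\in\Z^2}w\bigl(|Q\cap(x+P_m)|\bigr),\qquad F(Q)=\sum_{m\in\{1,2,4,\dots\}}\frac{F_m(Q)}m.
\]
We have $|F_m(Q)|\le\sigma_{P_m}(Q)\le3|Q|$. Thus $|F(Q)|\le6|Q|$, and $F^*=0$ by dominated convergence.

Let $Q_1,\dots,Q_n$ partition $Q$. Put $Q_0=\Z^2\setminus Q$ and give $Q_i$ the colour $i$. Since $w(3-j)=-w(j)$, the contribution of $x$ to $\sum_{i\ge1}F_m(Q_i)-F_m(Q)$ is $\sum_{i\ge0}w(|Q_i\cap(x+P_m)|)$. This equals $3$ if $x+P_m$ has three different colours, and $0$ otherwise. At most $\sum_{i\ge1}|\partial Q_i|$ edges join different colours, so Lemma~\ref{three} yields
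\[
0\le\sum_{i\ge1}F(Q_i)-F(Q)\le864\sum_{i\ge1}|\partial Q_i|.
\]

Consider $T_\ell=\{x\in\Z^2\mid x_1,x_2\ge0,\ x_1+x_2<\ell\}$. It has $|T_\ell|=\ell(\ell+1)/2$ and $|\partial T_\ell|=4\ell$. If two points of $x+P_m$ lie in $T_\ell$, so does the third. Hence $F_m(T_\ell)\ge0$ for all $m$, and for $m\le\ell$,
\[
F_m(T_\ell)=3(|T_\ell|-|T_{\ell-m}|)\ge3m\ell/2.
\]
For $\ell\ge3$ it follows that
\[
\frac{F(T_\ell)}{|T_\ell|}\ge\frac{3\log_2\ell}{\ell+1}>\frac{4\ln((\ell+3)/2)}{\ell+1}=\frac{\is(T_\ell)}4.
\]
Finally, let $\Lambda$ be a union of any prescribed number of well separated translates of $T_\ell$. Then $\iota(\Lambda)=\iota(T_\ell)$. Each $F_m$ is additive over sufficiently distant sets. By dominated convergence, $F(\Lambda)/|\Lambda|\to F(T_\ell)/|T_\ell|$ as the separation grows.
\end{proof}

\section{Proofs of the main theorems}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
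Assume (W), and fix $b,M$ and $\delta>0$. By Lemma~\ref{modulus}, choose $S,\psi,K$ with $4\psi(\is(K))<\delta/2$. Take $\cH$ from Proposition~\ref{brackets} with $\eta=\delta/(4M)$. For a F{\o}lner sequence and a bounded Borel function $h$, put
\[
A_nh(\omega)=\frac1{|\Lambda_n|}\sum_{t\in\Lambda_n}h((\tau_t\omega)_K)-\int h\,d\PP_K.
\]
For scalar $f\in\cU(b,M)$, the function $h=f(K,\cdot)/(M|K|)$ is antitone and bounded by $1$. Its brackets give $A_nh^--\eta\le A_nh\le A_nh^++\eta$. Together with Proposition~\ref{avg} and \eqref{bias}, this shows that for all large $n$ and all $\omega$,
\begin{equation}\label{red}
\Delta(\Lambda_n,\omega)\le\frac{3\delta}4+M\max_{h\in\cH}|A_nh(\omega)|.
\end{equation}

(i)$\Rightarrow$(iii). For an ergodic action, averages of a bounded function converge to its integral in $L^2$ along every F{\o}lner sequence, by the mean ergodic theorem. They converge almost surely along tempered F{\o}lner sequences, by Lindenstrauss' theorem \cite{L}. Apply this in \eqref{red} for $\delta=1,1/2,1/3,\dots$.

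(iii)$\Rightarrow$(ii) is immediate.

(ii)$\Rightarrow$(i). By boundedness, the convergence in (ii) also holds in mean, and the limit is $f^*$. Lemma~\ref{nec} gives (W). If $B$ is an invariant event and $L\subseteq\R^K$ is a Borel down-set, then
\[
\PP(B\cap\{\omega_K\in L\})=\lim_n\frac{\E[\mathbf 1_Bf_L(\Lambda_n,\cdot)]}{|\Lambda_n|}=\PP(B)\,\PP_K(L).
\]
The events $\{\omega_K\in L\}$ are stable under intersection and generate the Borel sets. So $B$ is independent of itself, and $\PP$ is ergodic.

Now assume (M3). Clearly (iv) implies (ii), so it remains to derive (iv) from (W). Join distinct $t,t'\in G$ if $RKt\cap Kt'\ne\emptyset$ or $RKt'\cap Kt\ne\emptyset$. This graph has bounded degree, and hence a proper colouring with some finite number $\chi$ of classes. Within each class the summands of $A_nh$ are independent. As in \cite{J}, H\"older's inequality over the classes and Hoeffding's lemma give
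\[
\E e^{\lambda|\Lambda_n|A_nh}\le e^{\chi\lambda^2\|h\|^2|\Lambda_n|/2},\qquad\text{hence}\qquad
\PP(|A_nh|>u)\le2e^{-u^2|\Lambda_n|/(2\chi\|h\|^2)}.
\]
Use this in \eqref{red} with $u=\delta/(4M)$. Since $|\Lambda_n|\to\infty$, the prefactor $2|\cH|$ is absorbed by halving the exponent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Let $N=|\Lambda|$ and $\rho=\rho(N)$. If $\rho>1/12$, the claim follows from $\Delta\le2M$. Otherwise, let $K$ attain the minimum in \eqref{rho} and put $k=|K|$. Then
\[
\iota(K)\le\rho,\qquad\rho^{-k}\le N,\qquad k\ge1/\rho\ge12.
\]
Choose $q=\lfloor1/(2\rho)\rfloor-1\ge1/(3\rho)$. This gives $12/q\le36\rho$ and
\[
k(q+1)^k/N\le k2^{-k}\le k^{-2}\le\rho^2.
\]
By Proposition~\ref{fluct}, on an event of the stated probability, each $f(\Lambda,\omega)/N$ is within
\[
8\psi(\iota(\Lambda))+4\psi(\rho)+37M\rho+12M\kappa
\]
of its mean. By Corollary~\ref{mean}, the mean is within $2\psi(\is(\Lambda))$ of $f^*$, and within $\psi(\iota(\Lambda))$ if $\Lambda$ is a tile.
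\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
For (a), add the field $Q\mapsto|\partial Q|$ to the family in Proposition~\ref{copy}. It lies in $\cU$, because $0\le|\partial Q|\le\sum_i|\partial Q_i|$ for every partition. Its limit is $0$, so its error is $\iota(\Lambda)$.

For (b), take $F/864$ from Proposition~\ref{tri}.

For (c), apply Lemma~\ref{slow} to a variable $Z$ with $\Pr(Z\le n^{-2})\ge16(\ve_n+1/n)$ for large $n$. Such a distribution function is obtained by linear interpolation of a decreasing null sequence that majorizes the right side.
\end{proof}

\appendix
\section{A three-colour estimate}

The proof below sums failures of convexity along lines over all scales. This idea comes from the quantitative differentiation of Cheeger, Kleiner and Naor \cite{CKN}.

\begin{Lemma}\label{three}
Consider a colouring of $\Z^2$ in which $p<\infty$ nearest-neighbour edges join different colours. Let $X_m$ be the number of $x$ for which $x$, $x+me_1$ and $x+me_2$ have three different colours. Then
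\[
\sum_{m\in\{1,2,4,\dots\}}X_m/m\le288\,p.
\]
\end{Lemma}
\begin{proof}
Let $V=\{e_1,e_2,e_1+e_2,e_1-e_2\}$ and $W=\{-1,0,1,2\}^2$. Call three points on a line with direction in $V$ a \emph{bad triple} if the colour of the middle point differs from the colours of both outer points.

We first show that $W$ contains a bad triple whenever $(0,0),(1,0),(0,1)$ have different colours $A,B,C$. Suppose it does not. Then $(-1,0)$ and $(0,-1)$ have colour $A$, the point $(2,0)$ has colour $B$, and $(0,2)$ has colour $C$. The point $(1,1)$ lies between $(2,0)$ and $(0,2)$, so by symmetry we may assume that it has colour $B$. Now:
\begin{itemize}
\item the triple $(-1,1),(0,1),(1,1)$ forces colour $C$ at $(-1,1)$;
\item the triple $(-1,1),(0,0),(1,-1)$ forces colour $A$ at $(1,-1)$;
\item the triple $(-1,0),(0,1),(1,2)$ forces colour $C$ at $(1,2)$.
\end{itemize}
But then $(1,-1),(1,0),(1,2)$ is a bad triple, a contradiction.

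A \emph{run} is a finite, maximal, monochromatic progression $y,y+v,\dots,y+(l-1)v$, taken together with its direction $v\in V$. Its last point marks a change of colour. So there are at most $p$ runs in the two axis directions together. A change along a diagonal step forces a change along its horizontal or its vertical part, so there are at most $p$ runs in each diagonal direction. In total there are at most $3p$ runs.

If $x$ is counted by $X_m$, then $x+mW$ contains a bad triple. Its middle point lies in a run of length less than $3m$, and it determines $x$ up to $16$ choices. Therefore
\[
\sum_m\frac{X_m}m\le16\sum_{\text{runs }I}\ \sum_{m>|I|/3}\frac{|I|}m\le16\cdot3p\cdot6=288\,p,
\]
where $m$ ranges over the powers of two.
\end{proof}

\end{document}
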